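% Claude. Autonomous unpublished manuscript
\magnification=\magstep 1
\baselineskip=15pt
\parskip=3pt plus1pt minus.5pt
\font\hd=cmbx10 scaled\magstep1
\def\Pone{{\bf P}^1}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\O{{\cal O}}
\def\T{{\cal T}}
\def\b{{\bf B}}
\def\re{\mathop{\rm Re}}
\def\im{\mathop{\rm Im}}

\centerline{\hd Special Lagrangian Fibrations on K3 Surfaces:}
\centerline{\hd The Mirror via Abel's Theorem.}
\medskip
\bigskip
\bigskip
{\hd \S 0. Introduction.}

This paper gives a short proof of Gross's theorem ([7], Theorem 7.3) that
his refinement of the Strominger-Yau-Zaslow conjecture [13] holds for K3
surfaces. We first recall what has to be proved.

Let $S$ be a K3 surface with a Calabi-Yau structure $(\omega,\Omega)$, that
is, a K\"ahler form and a holomorphic 2-form with
$\omega\wedge\omega=\re\Omega\wedge\re\Omega$. Let $f:S\rightarrow B=S^2$ be
a special Lagrangian torus fibration. As in [7], $f$ is $C^{\infty}$ and has
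local sections, its fibre class $E$ is primitive, and it is {\it integral}:
all fibres $S_b$ are reduced and irreducible. Write $B_0$ for the set of
regular values, $v=\int_{S_b}\Omega>0$, and $\Omega_n=\Omega/v$. Fix a
$B$-field $\b\in H^1(B,R^1f_*\R/\Z)$. Conjecture 6.6 of [7] asks for a
{\it mirror} of $(f,\b)$. This is a Calabi-Yau surface
$(\check S,\check\omega,\check\Omega)$ with an integral special Lagrangian
fibration $\check f:\check S\rightarrow B$ having six properties, in which
$\check\Omega_n=\check\Omega/\int_{\check S_b}\check\Omega$.
\item{(1)} Over open subsets of $B_0$ where both have sections, $f$ and
$\check f$ are dual torus bundles. Thus
$H_1(\check S_b,\Z)=H^1(S_b,\Z)$ and $H^1(\check S_b,\Z)=H_1(S_b,\Z)$.
\item{(2)} Identify $H_1(\check S_b,\Z)$ with $H_1(S_b,\Z)$ using
Poincar\'e duality on $S_b$. Then for all $b\in B_0$, all cycles $\gamma$ and
all $w\in\T_{B,b}$,
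$$\int_{\gamma}\iota(w)\check\omega=\int_{\gamma}\iota(w)\im\Omega_n.$$
\item{(3)} Identify these groups using Poincar\'e duality on $\check S_b$
instead. Then
$$\int_{\gamma}\iota(w)\im\check\Omega_n=\int_{\gamma}\iota(w)\omega.$$
\item{(4)} Transfer $\b$ to $H^1(B,R^1\check f_*\R/\Z)$ by the identification
in (3). If $\b$ lifts to a real class, then $\check f$ has a topological
section, and for any such section $\check\sigma$ the class
$[\re\check\Omega_n]-[\check\sigma]\in H^1(B,R^1\check f_*\R)$ is a lift of
$\b$.
\item{(5)} Let $\check J$ be the Jacobian of $\check f$ and
$\Lambda(\check J^{\#})$ its sheaf of Lagrangian sections. The symplectic
manifold $\check S$ is the twist of $\check J$ by the image of $\b$ in
$H^1(B,\Lambda(\check J^{\#}))$.
\item{(6)} Given $\check f:\check S\rightarrow B$ and $\check\omega$, these
requirements determine $\check\Omega_n$ up to translation by a Lagrangian
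section of $\check J$.

Put $\Gamma=E^{\perp}/E$, an even lattice of signature $(2,18)$, and
$\Gamma_{\R}=\Gamma\otimes\R$. The $B$-fields form the torus
$\Gamma_{\R}/\Gamma$; see (1.1). We choose a lift $\beta\in\Gamma_{\R}$
of $\b$.

\proclaim Theorem 0.1. The pair $(f,\b)$ has a mirror provided that
$$m^2[\omega]^2-(\lambda+m\beta)^2>2\leqno{(*)}$$
for all integers $m\ge 1$ and all $\lambda\in\Gamma$ such that $2m$ divides
$\lambda^2+2$ and $\lambda+m\beta$ is orthogonal to $[\omega]$ and
$[\im\Omega]$. For every $f$, this condition holds on a dense open set of
$B$-fields. If $[\omega]^2>2$, it holds for all $B$-fields.

In [7] the theorem is stated for general data. Genericity enters the proof
there as the assumption that a certain Picard group has no $-2$ classes, and
in that case there are no pairs $(m,\lambda)$ to test (Remark 2.3). So
Theorem 0.1 contains Gross's theorem. We will also see that $(*)$ is
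necessary, so the proof covers every case in which a mirror exists.

The proof in [7] builds the mirror by imposing the six properties in turn.
It compares the fibration with its holomorphic Jacobian, puts the forms into
canonical coordinates, constructs the dual symplectic manifold, and reglues
it. The regluing is computed by a cup product formula (Remark 3.15 there)
whose proof across the singular fibres is omitted. The form
$\im\check\Omega$ is then found from McLean's metric, and uniqueness comes
from Hodge theory on the base and a change of zero section. The later
accounts known to me, such as [8], \S 1 and [5], work with cohomology classes
or refer back to this proof.

None of these steps is needed, because (5) and (6) follow from (3) and (4).
Indeed, $\re\check\Omega_n$ has integral one on each fibre, so locally over
$B$ it is the curvature of a line bundle of fibre degree one. After
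hyperk\"ahler rotation this bundle is holomorphic, and its divisor is a local
section of $\check f$. By Abel's theorem these sections differ by the
$B$-field, which is (5). Two choices of $\check\Omega_n$ give two systems of
sections with the same differences, and hence a global translation, which is
the one required in (6). We are therefore free to write down a solution of
(1)--(4) directly. We do this in \S 2, after recalling some standard facts in
\S 1, and we finish the proof in \S 3. The necessity of $(*)$ is proved in
\S 4. We use no result of [7] and no Torelli theorem.

Several ingredients are borrowed. Keeping the manifold $S$, the cohomology
classes of the mirror, and the appeal to the K\"ahler cone and Yau's theorem
are all as in [7]. Changing a holomorphic 2-form by a form from the base
appears in [7] and [8], \S 1, and is Verbitsky's degenerate twistor
deformation [14]. Its use to produce a smooth section is taken from Bogomolov,
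D\'eev and Verbitsky [2], \S 4. The last step of the uniqueness proof is
Calabi's. The new step is the use of Proposition 3.1, which applies the
Weil-Kostant construction of a line bundle with given curvature. Its nearest
relatives are the $\partial\bar\partial$-lemma up to translation in [8],
\S 4, and Hitchin's description of the $B$-field as a flat gerbe [9].
\medskip

{\it Convention.} In intersection numbers we use the same letter for a closed
form or a section and for its class. If a 2-form $\varphi$ vanishes on a
smooth fibre $S_b$, then $\iota(w)\varphi$ is the 1-form on $S_b$ obtained by
contracting with any lift of $w\in\T_{B,b}$.
\bigskip

{\hd \S 1. Elliptic K3 surfaces.}

We need three general theorems, all of which are also used in [7].

\proclaim Theorem 1.1.
(a) (Newlander-Nirenberg; see [14], Theorem 3.5.) A closed complex 2-form
$\Theta$ on an oriented 4-manifold with $\Theta\wedge\Theta=0$ and
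$\Theta\wedge\bar\Theta>0$ is holomorphic for a unique complex structure.
The $(1,0)$-forms are the $\theta$ with $\theta\wedge\Theta=0$.
\hfil\break
(b) ([12], [4], [11]; see [10], Chapter 8, Theorem 5.2.) Every K3 surface is
K\"ahler. A real $(1,1)$ class on it is K\"ahler if and only if it lies in
the positive cone and is positive on all smooth rational curves.
\hfil\break
(c) ([15].) If $x$ is a K\"ahler class on a compact surface and $\mu$ is a
volume form with $\int\mu=x^2$, then $x$ contains a K\"ahler form $\kappa$
with $\kappa\wedge\kappa=\mu$.

The following standard remarks apply to any integral special Lagrangian
fibration on a K3 surface. They also fix our signs.

{\it Rotation.} If $(\omega,\Omega)$ is a Calabi-Yau structure, so is
$$(\omega_K,\Omega_K)=(\re\Omega,\ \im\Omega+i\omega),$$
and this operation has order three. Call the rotated surface $S_K$. Its
complex curves are the special Lagrangian surfaces of $S$. Thus integral
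special Lagrangian fibrations on $S$ are the same as elliptic fibrations
$S_K\rightarrow\Pone$ with integral fibres. The identification $B=\Pone$ is a
diffeomorphism, as both fibrations have local smooth sections.

{\it The Leray spectral sequence.} Let $G=\Z$, $\R$ or $\R/\Z$. By
integrality, a class $x\in H^2(S,G)$ vanishes on every fibre if and only if
$x.E=0$. Since $B$ is a surface, no non-zero differential enters or leaves
$H^1(B,R^1f_*G)$. Hence
$$H^1(B,R^1f_*G)=\{x\in H^2(S,G)\mid x.E=0\}/GE=\Gamma\otimes G.
\leqno{(1.1)}$$
Explicitly, a closed real 2-form $\varphi$ with $\varphi.E=0$ represents the
class of a \v Cech cocycle $(c_{jk})$ if and only if, after refining the
cover $\{U_j\}$ of $B$, there are real 1-forms $a_j$ on $f^{-1}(U_j)$ with
$$da_j=\varphi,\qquad [a_k-a_j]=c_{jk}.\leqno{(1.2)}$$

{\it Translations} (see [6]). For a local 1-form $\alpha$ on $B$, let
$T_{\alpha}$ be the time one flow of the vector field $u$ with
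$\iota(u)\omega=f^*\alpha$. This defines an action of $\T_{B,b}^*$ on $S_b$,
and Cartan's formula gives
$$T_{\alpha}^*\omega=\omega+f^*d\alpha.\leqno{(1.3)}$$
The smooth locus of $S_b$ is connected and dense, and orbits in it are open,
so it is a single orbit. Hence, given smooth sections $s,s'$ over an open set
of $B$, exactly one map which is locally of the form $T_{\alpha}$ takes $s$ to
$s'$. We call it the translation $s'-s$. Translations are the sections of the
Jacobian $J$, and those preserving $\omega$ form the sheaf $\Lambda(J^{\#})$.
By (1.3), $s'-s$ lies in this sheaf if $s$ and $s'$ are Lagrangian. The class
by which $S$ is a twist of $J$ is, by definition, that of the cocycle
$(s_k-s_j)$ for any system of local Lagrangian sections $s_j$.

If $\alpha$ is the imaginary part of a holomorphic 1-form $\zeta$ on an open
set of $\Pone$, then $\iota(u)\Omega_K=f^*\zeta$, so the flow of $u$ is
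holomorphic on $S_K$. Thus on a smooth fibre our translations, which depend
only on $\omega$, are the usual translations of the elliptic curve. For
$c\in H^1(S_b,\R)$ define the Poincar\'e dual $c^{\sharp}\in H_1(S_b,\R)$ by
$\int_{c^{\sharp}}\theta=\int_{S_b}c\wedge\theta$, and write $p+c$ for the
translate of $p\in S_b$ by $c^{\sharp}$. The map
$R^1f_*\R/\Z\rightarrow\Lambda(J^{\#})$ meant in (5) sends $c$ to this
translation.

All our sections will come from the next lemma.

\proclaim Lemma 1.2. Let $f:Y\rightarrow\Pone$ be an elliptic K3 surface with
integral fibres, $U\subseteq\Pone$ an open set, and $L$ a holomorphic line
bundle on $f^{-1}(U)$ of degree one on each fibre. Then
$L\cong\O(s)\otimes f^*N$ for a holomorphic section $s$ of $f$ over $U$ and a
line bundle $N$ on $U$.

Proof. Each fibre $C$ is integral with trivial dualising sheaf. So
$h^1(C,L)=h^0(C,L^{-1})=0$ and $h^0(C,L)=1$. By base change ([1], I.8),
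$N=f_*L$ is a line bundle and $f^*N\rightarrow L$ does not vanish identically
on any fibre. Its divisor meets each fibre in one point with multiplicity
one, and so is a section. $\bullet$
\bigskip

{\hd \S 2. Construction of the mirror.}

Choose a real 2-form $\eta$ on $B$ with $[f^*\eta]=E$. For $x\in H^2(S,\R)$
with $x.E=1$, put
$$\Theta=i\Omega_K/v=(-\omega+i\im\Omega)/v,\qquad
\Theta_x=\Theta-(x.\Theta)f^*\eta.$$

\proclaim Lemma 2.1. $\Theta_x$ is the holomorphic 2-form of a K3 surface
$S_x$ with underlying manifold $S$. On $S_x$ the class $x$ has type $(1,1)$,
and $f$ is an elliptic fibration with integral fibres.

Proof. On $S_K$ the form $\Theta$ has type $(2,0)$, while $f^*\eta$ is
locally a multiple of $dz\wedge d\bar z$, with $z$ a coordinate on $\Pone$.
Therefore
$$\Theta_x\wedge\Theta_x=0,\qquad
\Theta_x\wedge\bar\Theta_x=\Theta\wedge\bar\Theta>0,\qquad
dz\wedge\Theta_x=0.$$
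Theorem 1.1(a) gives a complex structure in which $\Theta_x$ and $f$ are
holomorphic, with the same orientations as before. This is a K3 surface
because $S$ is simply connected. A fibre is integral exactly when the regular
points of $f$ form a connected dense subset of it, and this does not involve
the complex structure. Finally $x.\Theta_x=0$. $\bullet$

As $E$ is primitive, we may first take $x$ to be integral. It is then the
class of a holomorphic line bundle on $S_x$, and Lemma 1.2 shows that $f$ has
a global smooth section. Fix one, $\sigma$.

To choose a class $x$ which is K\"ahler, we use the following test.

\proclaim Lemma 2.2. Let $Y$ be an elliptic K3 surface with integral fibres,
fibre class $E$ and holomorphic 2-form $\Theta_Y$. Let $\sigma$ be an integral
class and $x$ a real $(1,1)$ class with $\sigma.E=x.E=1$ and $x^2>0$. Let
$\beta$ be the image of $\sigma-x$ in $\Gamma_{\R}$. Then $x$ is K\"ahler if
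and only if $m^2x^2-(\lambda+m\beta)^2>2$ whenever $m\ge 1$,
$\lambda\in\Gamma$, $2m$ divides $\lambda^2+2$, and
$(\lambda+m\beta).\Theta_Y=0$.

Proof. Since $x^2>0$ and $x.E>0$, $x$ is in the positive cone. Consider the
integral $(1,1)$ classes $\delta$ with $\delta^2=-2$ and $\delta.E>0$. Every
smooth rational curve gives such a class, as it cannot lie in an integral
fibre. Every such class is effective, by Riemann-Roch. So by Theorem 1.1(b),
$x$ is K\"ahler if and only if $x.\delta>0$ for all these $\delta$.

If $\delta.E=m\ge 1$, adding $E$ to $\delta$ increases $\delta^2$ by $2m$.
Since $\sigma^2$ is even, $\delta\mapsto\lambda=\delta-m\sigma$ is therefore a
bijection from the integral classes with $\delta.E=m$ and $\delta^2=-2$ to
the $\lambda\in\Gamma$ with $2m\mid\lambda^2+2$. We have
$\lambda+m\beta=\delta-mx$ in $\Gamma_{\R}$. Hence
$$\delta.\Theta_Y=(\lambda+m\beta).\Theta_Y,\qquad
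2m\,x.\delta=m^2x^2-(\lambda+m\beta)^2-2,$$
and the lemma follows. $\bullet$
\bigskip

{\it Proof of Theorem 0.1, first part.} We begin with the claims about $(*)$.
The condition $2m\mid\lambda^2+2$ depends only on $\lambda$ modulo $m\Gamma$,
so $(*)$ depends only on $\b$. The classes $[\omega]$ and $[\im\Omega]$ span a
positive definite plane $P\subseteq\Gamma_{\R}$, and $P^{\perp}$ is negative
definite. A pair $(m,\lambda)$ violates $(*)$ only if $m^2[\omega]^2\le 2$ and
$\beta+\lambda/m$ lies in the ball
$\{y\in P^{\perp}\mid -y^2\le 2/m^2-[\omega]^2\}$. So the bad $B$-fields are
covered by the images of finitely many closed balls of dimension at most 18
in the 20-dimensional torus $\Gamma_{\R}/\Gamma$. There are none if
$[\omega]^2>2$.

Now assume $(*)$. Let $x$ be the unique class with $x\equiv\sigma-\beta$
modulo $\R E$ and $x^2=[\omega]^2$. By Lemmas 2.1 and 2.2, $x$ is a K\"ahler
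class on $S_x$. By Theorem 1.1(c) it contains a K\"ahler form $\kappa$ with
$\kappa\wedge\kappa=\omega\wedge\omega$. Then $(\kappa/v,\Theta_x)$ is a
Calabi-Yau structure. Let $(\check\omega,\check\Omega)$ be the structure of
which it is the rotation, and take $\check S=S$ and $\check f=f$. By Lemma
2.1, $\check f$ is an integral special Lagrangian fibration. Its fibres have
area $1/v$, and
$$\eqalign{\check\omega&=\im\Omega_n-(x.\im\Omega_n)f^*\eta,\cr
\check\Omega_n=v\check\Omega&=\kappa-i\omega+i(x.\omega)f^*\eta.\cr}
\leqno{(2.1)}$$

The isomorphism $c\mapsto c^{\sharp}$ from $H^1(S_b,\Z)$ to
$H_1(\check S_b,\Z)$ gives (1). With this choice the identification in (2) is
the identity. The one in (3), (4) and (5) is formed from the transposed
isomorphism. It is minus the identity, because the intersection form of a
torus is skew. Since $\iota(w)f^*\eta$ vanishes on the fibre, (2) and (3) can
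now be read off from (2.1). Lastly $[\re\check\Omega_n]-[\sigma]=-\beta$ in
$\Gamma_{\R}$, and another section changes this by an element of $\Gamma$.
This is (4). $\bullet$

{\it Remark 2.3.} The classes of the forms (2.1) are those found in [7], \S 7.
The genericity assumed there is that the rotated mirror, here $S_x$, has no
integral $(1,1)$ class of square $-2$. By the proof of Lemma 2.2, $(*)$ is
then vacuous.
\bigskip

{\hd \S 3. Local sections from the K\"ahler form.}

Recall that the Chern form of a unitary connection on a line bundle is
$i/2\pi$ times its curvature. If this form has type $(1,1)$, the connection
makes the bundle holomorphic.

We use Abel's theorem in the following form. Let $a$ be a closed real 1-form
on an elliptic curve $C$. If the trivial bundle with connection $d-2\pi ia$ is
isomorphic to $\O(p-q)$ as a holomorphic bundle, then
$$p=q+[a].\leqno{(3.1)}$$
To check the sign, take a function $g$ with divisor $p-q$ and
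$\bar\partial g=2\pi ia^{0,1}g$. For a holomorphic 1-form $\theta$ we have,
modulo periods,
$$\int_C a\wedge\theta={1\over 2\pi i}\int_C{dg\over g}\wedge\theta
=\int_q^p\theta.$$

\proclaim Proposition 3.1. Let $f:Y\rightarrow\Pone$ be an elliptic K3 surface
with integral fibres. Let $\kappa$ be a closed real $(1,1)$-form and $\tau$ an
integral class with $\kappa.E=\tau.E=1$. Let $(c_{jk})$ be any cocycle
representing $[\kappa]-\tau$ in $H^1(\Pone,R^1f_*\R)$. After refining the
cover, there are holomorphic sections $s_j$ over $U_j$ such that
\hfil\break
(a) on $f^{-1}(U_j)$, $\kappa$ is the Chern form of a hermitian metric on
$\O(s_j)$;
\hfil\break
(b) $s_k=s_j+c_{jk}$ on each smooth fibre over $U_j\cap U_k$.

Proof. Take a $C^{\infty}$ hermitian line bundle on $Y$ with first Chern class
$\tau$, and a unitary connection $\nabla$ on it, with Chern form $\nu$. By
(1.2) we can write $\kappa-\nu=da_j$ on $f^{-1}(U_j)$, with
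$[a_k-a_j]=c_{jk}$. The connection $\nabla-2\pi ia_j$ has Chern form $\kappa$,
so it defines a holomorphic line bundle $L_j$ of fibre degree one. After
refining the cover again, Lemma 1.2 gives $L_j\cong\O(s_j)$, which is (a). The
bundle $\O(s_k)\otimes\O(s_j)^{-1}\cong L_k\otimes L_j^{-1}$ is the trivial
bundle with connection $d-2\pi i(a_k-a_j)$. So (3.1) gives (b). $\bullet$
\bigskip

{\it Proof of Theorem 0.1, second part.} Let $(c_{jk})$ be a cocycle
representing $-\beta$. Under the identification in (3), this is a lift of
$\b$. Apply Proposition 3.1 to $S_x$ and $\kappa$, with $\tau=\sigma$. The
sections $s_j$ are holomorphic, so $s_j^*\Theta_x=0$. In particular they are
Lagrangian for $\check\omega=\im\Theta_x$. By (b), $s_k-s_j$ is translation by
$c_{jk}$ on the smooth fibres, and by continuity on all fibres. This is (5).

For (6), let $(\check\omega,\check\Omega')$ be another Calabi-Yau structure
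for which $\check f$ is special Lagrangian and (3) and (4) hold. Let $Y'$ be
its rotation and put $\kappa'=\re\check\Omega'_n$. By (4),
$[\kappa']-\tau=-\beta$ in $\Gamma_{\R}$ for some integral class $\tau$. So
Proposition 3.1 applies to $Y'$ and $\kappa'$ with the {\it same} cocycle. It
gives sections $s_j'$, which are holomorphic in $Y'$ and hence Lagrangian for
$\check\omega$. Pass to a common refinement of the covers. By (b), the
translations $s_j'-s_j$ agree on overlaps. They therefore define a global
translation $T$ with
$$T^*\check\omega=\check\omega,\qquad T\circ s_j=s_j'.$$
We claim that $T^*\check\Omega'_n=\check\Omega_n$.

First let $\psi=T^*\im\check\Omega'_n-\im\check\Omega_n$. On a smooth fibre,
$\iota(w)\im\check\Omega_n$ is the real part of the holomorphic 1-form
$v\,\iota(w)\Theta_x$, so it is translation invariant. So is
$\iota(w)\im\check\Omega'_n$, for the same reason. By (3) these two forms have
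the same periods, so they are equal. Hence both $\psi$ and $\iota(w)\psi$
vanish on smooth fibres. As $\psi$ is closed, over $B_0$ it is pulled back
from the base. But
$$s_j^*\psi=(s_j')^*\im\check\Omega'_n-s_j^*\im\check\Omega_n=0.$$
So $\psi=0$ over $B_0$, and hence everywhere.

It follows that $T^*\im\check\Omega'$ is a positive multiple of
$\im\check\Omega$. Both have square $\check\omega\wedge\check\omega$, so they
are equal, and $\check\Omega'_n=v\check\Omega'$. Thus
$T^*\check\Omega'_K=\Theta_x$, and $T:S_x\rightarrow Y'$ is biholomorphic.
Moreover $T^*\kappa'$ is a K\"ahler form on $S_x$ with the same volume form as
$\kappa$.

Now let $\xi=T^*\kappa'-\kappa$. By (a), $T^*\kappa'$ and $\kappa$ are the
Chern forms of two metrics on the one bundle $\O(s_j)$. So $\xi=dd^c\phi_j$
for a real function $\phi_j$ on $f^{-1}(U_j)$. The functions $\phi_k-\phi_j$
are pluriharmonic, hence constant on fibres. Taking $a_j=d^c\phi_j$ in (1.2)
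shows that $[\xi]$ is a multiple of $E$, so $\int\xi\wedge\xi=0$. On the other
hand $\xi\wedge(T^*\kappa'+\kappa)=0$. Thus $\xi$ is a primitive $(1,1)$-form
for the K\"ahler form $T^*\kappa'+\kappa$, and so is anti-self-dual. Therefore
$\|\xi\|^2=-\int\xi\wedge\xi=0$. This proves the claim, and with it (6).
$\bullet$
\bigskip

{\hd \S 4. The genericity condition.}

Theorem 0.1 is now proved. We end by showing that its hypothesis cannot be
weakened.

\proclaim Proposition 4.1. If a Calabi-Yau surface $\check S$ with an integral
special Lagrangian fibration $\check f:\check S\rightarrow B$ satisfies
(1)--(4), then $(*)$ holds.

Proof. The surface $\check S_K$ is elliptic over $S^2$, so it is a K3 surface
and not a torus. By (4) it has a topological section $\check\sigma$. Let
$\check\Gamma$ be its lattice (1.1). The singular fibres of $f$ and $\check f$
are nodal or cuspidal, and $H^1$ of such a fibre is the group of local
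monodromy invariants. So $R^1f_*\Z$ and $R^1\check f_*\Z$ are the direct
images of their restrictions to $B_0$. The identification in (3) therefore
extends over $B$ and gives an isomorphism $\Gamma\cong\check\Gamma$. It also
follows that $\Gamma_{\R}\rightarrow H^1(B_0,R^1f_*\R)$ is injective.

An isomorphism of rank two lattices preserves unimodular skew forms up to
sign. So $\Gamma\cong\check\Gamma$ preserves the cup product up to sign, and
the sign is $+$ because both lattices have signature $(2,18)$. A closed 2-form
$\varphi$ vanishing on the fibres is represented in $H^1(B_0,R^1f_*\R)$ by the
1-form $w\mapsto[\iota(w)\varphi]$. Hence (2) and (3) give
$[\check\omega]=\pm[\im\Omega_n]$ and $[\im\check\Omega_n]=[\omega]$ in
$\Gamma_{\R}$.

The class $x=[\re\check\Omega_n]$ is K\"ahler on $\check S_K$, and
$x^2=[\im\check\Omega_n]^2=[\omega]^2$. By (4), $\check\sigma-x$ is a lift of
$-\b$. Lemma 2.2 now gives $(*)$ for $-\b$. Replacing $\lambda$ by $-\lambda$
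gives it for $\b$. $\bullet$

{\it Example 4.2.} Take $\b=0$. The pair $(m,\lambda)=(1,0)$ shows that a
mirror exists if and only if $[\omega]^2>2$. Any fibration violates this
inequality once $\omega$ and $\Omega$ are multiplied by a small constant. So
when the volume is small, ``general'' in [7], Theorem 7.3 has to be read as a
condition on the pair $(f,\b)$, as it is in the proof given there.

For $\b=0$, Datar, Jacob and Zhang [5] observed that Gross's construction goes
through when $\sigma+(1+[\omega]^2/2)E$ is ample. The bound $[\omega]^2>2$ is
also familiar from Bridgeland's construction of stability conditions on K3
surfaces ([3], \S 6), where it likewise serves to control $-2$ classes.
\bigskip

{\hd Bibliography}
\item{[1]} Barth, W., Hulek, K., Peters, C., and Van de Ven, A., {\it Compact
Complex Surfaces}, 2nd edition, Springer-Verlag, 2004.
\item{[2]} Bogomolov, F., D\'eev, R., and Verbitsky, M., ``Sections of
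Lagrangian Fibrations on Holomorphically Symplectic Manifolds and Degenerate
Twistorial Deformations,'' arXiv:2011.00469.
\item{[3]} Bridgeland, T., ``Stability Conditions on K3 Surfaces,'' {\it Duke
Math. J.}, {\bf 141} (2008), 241--291.
\item{[4]} Buchdahl, N., ``On Compact K\"ahler Surfaces,'' {\it Ann. Inst.
Fourier}, {\bf 49} (1999), 287--302.
\item{[5]} Datar, V., Jacob, A., and Zhang, Y., ``Adiabatic Limits of
Anti-self-dual Connections on Collapsed K3 Surfaces,'' arXiv:1809.08583.
\item{[6]} Duistermaat, J., ``On Global Action-Angle Coordinates,'' {\it Comm.
Pure Appl. Math.}, {\bf 33} (1980), 687--706.
\item{[7]} Gross, M., ``Special Lagrangian Fibrations II: Geometry,''
arXiv:math/9809072.
\item{[8]} Gross, M., and Wilson, P.M.H., ``Large Complex Structure Limits of
K3 Surfaces,'' {\it J. Differential Geom.}, {\bf 55} (2000), 475--546.
\item{[9]} Hitchin, N., ``Lectures on Special Lagrangian Submanifolds,''
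arXiv:math/9907034.
\item{[10]} Huybrechts, D., {\it Lectures on K3 Surfaces}, Cambridge
University Press, 2016.
\item{[11]} Lamari, A., ``Le c\^one k\"ahl\'erien d'une surface,'' {\it J.
Math. Pures Appl.}, {\bf 78} (1999), 249--263.
\item{[12]} Siu, Y.-T., ``Every K3 Surface is K\"ahler,'' {\it Invent. Math.},
{\bf 73} (1983), 139--150.
\item{[13]} Strominger, A., Yau, S.-T., and Zaslow, E., ``Mirror Symmetry is
T-Duality,'' {\it Nucl. Phys.}, {\bf B479} (1996), 243--259.
\item{[14]} Verbitsky, M., ``Degenerate Twistor Spaces for Hyperk\"ahler
Manifolds,'' arXiv:1311.5073.
\item{[15]} Yau, S.-T., ``On the Ricci Curvature of a Compact K\"ahler
Manifold and the Complex Monge-Amp\`ere Equation, I,'' {\it Comm. Pure Appl.
Math.}, {\bf 31} (1978), 339--411.
\end
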